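\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\ Q.E.D.\end{trivlist}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mconn}{\overline{\nabla}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\centerline{\bf \Large SINGULARITIES AND CONVERGENCE OF THE SPECIAL H-FLOW:}
\vspace{4pt}
\centerline{\bf \Large TWO SHORT PROOFS}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} \ Song and Weinkove showed that Donaldson's flow of Lagrangian surfaces in a hyperk\"ahler 4-manifold has no Type I* singularities, and that it converges if the initial surface is nearly calibrated by two parallel forms of opposite duality. We give elementary proofs of both results. The first uses neither a monotonicity formula nor a limit of rescaled surfaces, and needs only continuity where a H\"older estimate was assumed. The second takes place in Euclidean space and gives exponential convergence.

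\section{Introduction}

In \cite{Do}, Donaldson derived from a moment map a flow of maps $f$ from a surface $S$, with area form $\rho$, into a hyperk\"ahler 4-manifold $(M,\ov g,I,J,K)$. Throughout, $S$ is closed, $M$ is complete, and both are connected. Write $\langle\cdot,\cdot\rangle=\ov g$, and let $\ov\omega_1=\langle I\cdot,\cdot\rangle$, $\ov\omega_2=\langle J\cdot,\cdot\rangle$ and $\ov\omega_3=\langle K\cdot,\cdot\rangle$, where $IJ=K$. The flow, known as the H-flow, is
\begin{equation}\label{flow}
\frac{\partial f}{\partial t}=If_*\xi_1+Jf_*\xi_2+Kf_*\xi_3,
\qquad \textrm{where}\quad \rho(\xi_a,\cdot)=d\left(\frac{f^*\ov\omega_a}{\rho}\right).
\end{equation}
A \emph{Special H-flow} is a solution which lies in the space
$$\mathcal N=\{\textrm{immersions } f:S\to M \ | \ f^*\ov\omega_2=\rho,\ f^*\ov\omega_3=0\}.$$
We denote by $g$, $d\mu$, $A$ and $H$ the induced metric, area form, second fundamental form and mean curvature vector, and put $\lambda=d\mu/\rho$.

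For the mean curvature flow of symplectic surfaces in a K\"ahler-Einstein surface, M.-T. Wang \cite{Wa1} and Chen and Li \cite{ChLi} excluded Type I singularities by means of Huisken's monotonicity formula \cite{Hu}. Wang also proved convergence when the surface is nearly calibrated by two parallel forms. The main results of Song and Weinkove \cite[Theorems 3 and 4]{SoWe} are counterparts of these statements for the Special H-flow. More recently, Lee \cite{Le} proved that strongly stable complex Lagrangian surfaces are dynamically stable under this flow. W. Wang \cite{WaW} excluded Type I singularities for a related flow of Han, Li and Sun \cite{HaLiSu}, again by monotonicity and blow-up.

Our purpose is to simplify the proofs of the two results of \cite{SoWe}. A singularity at a finite time $T$ is of \emph{Type I} if
\begin{equation}\label{typeI}
\sup_S|A|^2\le \frac{C_0}{T-t}\qquad\textrm{for } t<T.
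\end{equation}
It is of \emph{Type I*} if, in addition, every $y_0\in M$ admits positive constants $\lambda_0$, $\delta$, $C'$ with
$$|\lambda(x,t)-\lambda_0|\le C'\left(d(f_t(x),y_0)^{2\delta}+(T-t)^\delta\right)\quad\textrm{on } S\times[0,T).$$
We need only the qualitative content of this inequality.

\begin{theorem}\label{thm1}
Let $f_t$ be a Special H-flow on $[0,T)$, with $T<\infty$, which satisfies (\ref{typeI}). Assume that for every $y_0\in M$ there is a number $\lambda_0$ such that
\begin{equation}\label{cont}
\lambda(x_i,t_i)\to\lambda_0\quad\textrm{whenever}\quad t_i\to T \ \textrm{ and }\ f_{t_i}(x_i)\to y_0.
\end{equation}
Then the flow extends smoothly beyond $T$. In particular, no Special H-flow has a Type I* singularity.
\end{theorem}

The argument in \cite{SoWe} embeds $M$ isometrically in $\R^N$, proves a weighted monotonicity formula whose errors are controlled by the H\"older condition, and identifies a limit of rescaled flows. We replace all of this by one observation. The leading term of $\partial_tA$ is $-\nabla^3u$, for a function $u$ with $\lambda^2=1+u^2$. By (\ref{cont}), $u$ is nearly constant at the scale of the curvature, so that if $|A|$ is unbounded then $\partial_t|A|^2=o(\max|A|^4)$. Integrating this contradicts (\ref{typeI}). The principle that a singularity needs a large velocity is familiar from work of Le and Sesum \cite{LeSe} and Cooper \cite{Co} on the mean curvature flow, and of B. Wang \cite{WaB} on the Ricci flow. We do not address the question, raised in \cite{SoWe}, of whether (\ref{typeI}) alone suffices.

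\begin{theorem}\label{thm2}
There is an absolute constant $\epsilon>0$ with the following property. Let $\ov\zeta$ be a parallel anti-self-dual calibration on $M$, and let $f_0\in\mathcal N$ satisfy
\begin{equation}\label{pinch}
\frac1\lambda>1-\epsilon,\qquad \frac{f_0^*\ov\zeta}{d\mu}>1-\epsilon.
\end{equation}
Then the Special H-flow starting at $f_0$ is defined on $[0,\infty)$ and converges smoothly to a map $f_\infty\in\mathcal N$. The limit is totally geodesic, and is a complex curve for one of the complex structures of the hyperk\"ahler family. Moreover, $A$ and all its derivatives decay exponentially.
\end{theorem}

Here the argument in \cite{SoWe} computes the evolution of the two quantities in (\ref{pinch}) in an adapted frame, and then appeals to the curvature estimate of \cite{Wa1} and to a compactness argument for surfaces. We note instead that the existence of $\ov\zeta$ forces $M$ to be flat. The surface is then a periodic graph of small slope, and the flow is a small perturbation of the heat equation. This way of treating graphs is well known for the mean curvature flow; see \cite{EcHu}, \cite{Wa2} and especially \cite{KoLa}.

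Section 2 expresses the flow in terms of $u$, and section 3 gives the derivative estimates. Theorem \ref{thm1} is proved in section 4 and Theorem \ref{thm2} in section 5. No result of \cite{SoWe} is used.

\section{The flow and the Lagrangian angle}

Let $F:S\to M$ be an immersion with $F^*\ov\omega_3=0$ and $F^*\ov\omega_2>0$. We identify tangent vectors with their images and write $F_i=\partial F/\partial x^i$. The map $K$ is a parallel isometry from the tangent bundle to the normal bundle. We use it to regard $A$ as the fully symmetric 3-tensor
$$A_{ijk}=\langle\mconn_iF_j,KF_k\rangle.$$
If $e_1,e_2$ is an oriented orthonormal tangent frame, then $e_2$ is orthogonal to $e_1$ and $Ke_1$. Hence
$$e_2=J_\alpha e_1,\qquad J_\alpha=\sin\alpha\, I+\cos\alpha\, J,$$
for an angle $\alpha\in(-\pi/2,\pi/2)$ which depends only on the oriented tangent plane. Set
$$u=\tan\alpha,\qquad \lambda=\sec\alpha=\sqrt{1+u^2}.$$
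For a map in $\mathcal N$ this agrees with the earlier definition of $\lambda$, and $u=F^*\ov\omega_1/\rho$.

We recall the variation formula for the Lagrangian angle (cf. \cite{HaLa}, \cite{ThYa}). Let $s$ be a coordinate on $S$, or the parameter of a family of such immersions. Differentiate $\langle KJ_\alpha F_1,F_2\rangle=0$ with respect to $s$, at a point where $F_1,F_2$ is an oriented orthonormal frame. Since $KJ_\alpha$ is skew and its derivative in $\alpha$ is $J_\alpha$, we get
\begin{equation}\label{var}
\partial_s\alpha=-\sum_i\langle\mconn_i\partial_sF,KF_i\rangle .
\end{equation}
When $s$ is a coordinate on $S$, this reads
\begin{equation}\label{du}
du=-\lambda^2\tr A,\qquad\textrm{or equivalently}\qquad -K\nabla u=\lambda^2H.
\end{equation}

For $f\in\mathcal N$ we have $\xi_2=\xi_3=0$ and $\xi_1=-\lambda J_\alpha\nabla u=-(uI+J)\nabla u$. Thus (\ref{flow}) becomes
\begin{equation}\label{special}
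\partial_tf=u\nabla u-K\nabla u .
\end{equation}
The first term is tangential. We remove it by composing $f_t$ with diffeomorphisms of $S$, and call the resulting maps $F_t$. By (\ref{du}) and (\ref{var}), they satisfy
\begin{equation}\label{normal}
\partial_tF=-K\nabla u=\lambda^2H,\qquad \partial_tu=\lambda^2\Delta u.
\end{equation}
The maximum principle applied to $u$ gives $1\le\lambda\le\sup_S\lambda|_{t=0}$, and we use this from now on without comment.

For completeness we include the usual reduction of short time existence to a scalar equation.

\begin{proposition}\label{short}
Each $f_0\in\mathcal N$ is the initial value of a unique Special H-flow, defined for a short time.
\end{proposition}

\begin{proof}
By the Lagrangian neighborhood theorem \cite{We}, $f_0$ extends to an immersion $\Psi$ of a neighborhood of the zero section of $T^*S$ with $\Psi^*\ov\omega_3=\sum dp_i\wedge dx^i$. Up to reparametrization, and for a short time, the Lagrangian deformations of $f_0$ are the maps $\Psi\circ\sigma_t$, where the $\sigma_t$ are closed 1-forms and $\sigma_0=0$. The normal velocity is $-K\nabla u$ exactly when $\partial_t\sigma=du$, that is, when $\sigma=d\phi$ with
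$$\partial_t\phi=u(x,D\phi,D^2\phi),\qquad \phi|_{t=0}=0.$$
By (\ref{var}), the linearization of the right hand side has leading part $\lambda^2\Delta$. So this scalar equation is strictly parabolic, and has a unique smooth solution for a short time. Solving an ODE on $S$ gives the unique parametrization $f_t$ which satisfies (\ref{special}). Its velocity is $I\xi$ for the tangent field $\xi=-\lambda J_\alpha\nabla u$, and $\ov\omega_2(I\xi,\cdot)=-\ov\omega_3(\xi,\cdot)$ vanishes on $TS$. By Cartan's formula $f_t^*\ov\omega_2$ is constant, so $f_t\in\mathcal N$.
\end{proof}

\section{Evolution equations and derivative estimates}

We work with (\ref{normal}) and set $L=\partial_t-\lambda^2\Delta$. A star denotes a linear combination of contractions. Let $\ov R$ be the curvature of $M$, and let $R_m$ stand for any tensor on $S$ obtained by inserting $X$ or $KX$, with $X\in TS$, in each slot of $\mconn^m\ov R$. Then $\nabla R_m=R_{m+1}+A*R_m$.

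Put $V=-K\nabla u$. At the center of a normal coordinate system on $S$,
$$\partial_tA_{ijk}=\langle\mconn_i\mconn_jV+\ov R(V,F_i)F_j,KF_k\rangle+\langle\mconn_iF_j,K\mconn_kV\rangle .$$
The Gauss and Weingarten formulas therefore give
\begin{equation}\label{dtA}
\partial_tg=2A(\nabla u,\cdot,\cdot),\qquad \partial_tA=-\nabla^3u+(A*A+R_0)*\nabla u .
\end{equation}
Nothing more precise will be needed. The next lemma is proved by Bernstein's method, with the test function of Shi \cite{Sh}.

\begin{lemma}\label{deriv}
Suppose that each $|\mconn^m\ov R|$ is bounded on the image of the flow. If $0<r\le1$ and $|A|\le 1/r$ on $S\times[t_0-r^2,t_0]$, then at time $t_0$
$$|\nabla^kA|+|\nabla^{k+1}u|\le C_k\,r^{-k-1}\qquad\textrm{for all } k\ge0,$$
with constants $C_k$ independent of $r$ and $t_0$.
\end{lemma}

\begin{proof}
Multiplying $\ov g$ and $t$ by $r^{-2}$ preserves (\ref{normal}) and the bounds on $\ov R$. So we may take $r=1$ and the time interval to be $[0,1]$. By (\ref{du}) it is enough to bound $\nabla^kA$.

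Give $\nabla^mA$ the weight $m+1$ and $R_m$ the weight $m+2$. Let $P_w$ denote any sum of contracted products of these tensors which has total weight $w$, has coefficients polynomial in $u$, and does not involve $\nabla^{w-1}A$. By (\ref{du}), $\nabla P_w=P_{w+1}$. The Codazzi equation says that $\nabla A$ is symmetric modulo $R_0$, and the Gauss equation says that the curvature of $g$ is $A*A+R_0$. Hence $\nabla^2\tr A=\Delta A+P_3$, and (\ref{du}) and (\ref{dtA}) give $LA=P_3$. Commuting $\nabla$ with $L$, we find by induction that
$$L\nabla^kA=P_{k+3}.$$

Write $q_k=|\nabla^kA|^2$. Let $k\ge1$, and assume that $q_0,\dots,q_{k-1}\le C$ on $[s,1]$ for some $s<1$. Counting weights, we have $|P_{k+2}|\le C(q_k^{1/2}+1)$ and $|P_{k+3}|\le C(q_{k+1}^{1/2}+q_k+1)$ on this interval. Since $\lambda\ge1$, it follows that
$$Lq_{k-1}\le-q_k+C,\qquad Lq_k\le-q_{k+1}+C(q_k^{3/2}+1).$$
Also, for a large enough constant $b\ge 1$,
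$$2\lambda^2|\nabla q_{k-1}|\,|\nabla q_k|\le Cq_kq_{k+1}^{1/2}\le \tfrac14q_k^2+bq_{k+1}.$$
The function $G=(b+q_{k-1})q_k$ thus satisfies $LG\le-\frac12q_k^2+C\le-cG^2+C$, with $c>0$. By the maximum principle, $G\le C(1+(t-s)^{-1})$. This bounds $q_k$ on $[(s+1)/2,1]$ and completes the induction.
\end{proof}

\begin{lemma}\label{limit}
Let $f_t$ be a Special H-flow on $[0,T)$, where $T\le\infty$.
\begin{enumerate}
\item[(i)] If $\sup_S|\nabla^kA|$ is bounded and integrable on $[0,T)$ for every $k\ge0$, then $f_t$ converges smoothly to an element of $\mathcal N$ as $t\to T$.
\item[(ii)] If $T<\infty$ and $|A|$ is bounded, then the flow extends beyond $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the argument of \cite[section 14]{Ha}. Along (\ref{special}) we have $\partial_tg=\nabla^2(u^2)+2A(\nabla u,\cdot,\cdot)$. So by (\ref{du}), $\sup_S|\partial_tf|$ and all $\sup_S|\nabla^k\partial_tg|$ are integrable in time. Hence $f_t$ converges uniformly and the metrics $g(t)$ are uniformly equivalent. The Christoffel symbols have time derivative $g^{-1}*\nabla\partial_tg$. Integrating this tensor and its successive derivatives bounds them in every $C^k$, in fixed charts. The bounds on $\nabla^kA$ then bound $f_t$ in every $C^k$. Thus the convergence is smooth, and the limit is an immersion lying in $\mathcal N$.

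In (ii) the speed is bounded, so the flow stays in a compact subset of $M$. Lemma \ref{deriv}, with a fixed small $r$, shows that (i) applies. We restart the flow from the limit by Proposition \ref{short}.
\end{proof}

\section{Exclusion of Type I* singularities}

We now prove Theorem \ref{thm1}. The hypotheses do not depend on the parametrization, so we may use (\ref{normal}). By (\ref{typeI}) the speed is at most $C(T-t)^{-1/2}$, and so the flow stays in a compact subset of $M$. Set
$$m(t)=\max_{S\times[0,t]}|A|^2,\qquad r(t)=m(t)^{-1/2}.$$
By Lemma \ref{limit} it suffices to show that $m$ is bounded. Suppose not. Then $r(t)\to0$ as $t\to T$, and for $t$ close to $T$ Lemma \ref{deriv} gives
\begin{equation}\label{ubound}
|\nabla^ku|\le C\,r(t)^{-k},\qquad 0\le k\le4.
\end{equation}

We claim that, uniformly over unit tangent vectors $e$,
\begin{equation}\label{small}
du(e)=o(r^{-1})\quad\textrm{and}\quad\nabla^3u(e,e,e)=o(r^{-3})\qquad\textrm{as } t\to T.
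\end{equation}
Take any times $t_i\to T$ and any unit speed geodesics $\gamma_i$ of $(S,g(t_i))$, and put
$$\varphi_i(s)=u\big(\gamma_i(r(t_i)s),t_i\big),\qquad 0\le s\le1.$$
Then $\varphi_i^{(k)}=r(t_i)^k\,\nabla^ku(\gamma_i',\dots,\gamma_i')$, so the $\varphi_i$ are bounded in $C^4[0,1]$ by (\ref{ubound}). Along a subsequence, $\varphi_i$ converges in $C^3$ to a function $\varphi$, and $F_{t_i}(\gamma_i(0))$ converges to a point $y_0$. Since $r(t_i)\to0$, condition (\ref{cont}) gives $1+\varphi^2\equiv\lambda_0^2$. As $\varphi$ is continuous, it is constant. Hence $\varphi_i'(0)$ and $\varphi_i'''(0)$ tend to zero along the subsequence, and the claim follows.

Because $A$ is fully symmetric, $\langle A,\nabla^3u\rangle$ involves only the symmetric part of $\nabla^3u$. This part is $o(r^{-3})$, by (\ref{small}) and polarization. So (\ref{dtA}) gives, uniformly on $S$,
$$\partial_t|A|^2\le-2\langle A,\nabla^3u\rangle+C(|A|^3+|A|)\,|\nabla u|=o(r^{-4})=o(m^2).$$
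The locally Lipschitz function $m$ therefore satisfies $m'\le m^2/(2C_0)$ for almost every $t$ close to $T$. Since $m\to\infty$,
$$\frac1{m(t)}=\int_t^T\frac{m'}{m^2}\le\frac{T-t}{2C_0}.$$
But (\ref{typeI}) implies $1/m(t)\ge(T-t)/C_0$. This contradiction proves Theorem \ref{thm1}. Q.E.D.

\section{Long time existence and convergence}

We turn to Theorem \ref{thm2}. We may take $\ov\zeta$ to have comass exactly one, so that $|\ov\zeta|^2=|\ov\omega_2|^2=2$.

\begin{lemma}\label{flat}
$M$ is the quotient of Euclidean $\R^4$ by a discrete group $\Gamma$ of translations.
\end{lemma}

\begin{proof}
Each $\ov R(X,Y)$ commutes with $I$, $J$ and $K$, and so lies in $\Lambda^2_-\cong\mathfrak{so}(3)$. It also commutes with $\ov\zeta$, and so is a multiple of $\ov\zeta$. By symmetry $\ov R=c\,\ov\zeta\otimes\ov\zeta$ for a function $c$. The first Bianchi identity gives $c\,\ov\zeta\wedge\ov\zeta=0$, so $c=0$ and $M=\R^4/\Gamma$. A nontrivial element of $\Gamma$ has no fixed point, so its linear part fixes some vector $X\ne0$. The linear part then fixes $IX$, $JX$ and $KX$ as well, and is the identity.
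\end{proof}

The form $\pi_0=\frac12(\ov\omega_2+\ov\zeta)$ has unit length and $\pi_0\wedge\pi_0=0$, so it represents an oriented plane. Choose oriented orthonormal coordinates $(x,y)\in\R^2\times\R^2$ with $\pi_0=dx^1\wedge dx^2$. Then $\ov\omega_2=dx^1\wedge dx^2+dy^1\wedge dy^2$. By (\ref{pinch}), the unit bivector $\pi$ of any tangent plane of $f_0$ satisfies
$$|\pi-\pi_0|^2=2-\ov\omega_2(\pi)-\ov\zeta(\pi)<2\epsilon.$$
Let $\delta>0$ be a small absolute constant, to be fixed below. Choose $\epsilon$ so that every such plane is the graph of a linear map of norm at most $\delta$. We call this norm the slope.

Let $[0,T)$ be the maximal interval of the flow, and $[0,T')$ the largest subinterval on which all slopes are less than $2\delta$. Lift the flow to maps $\tilde S\to\R^4$ of the universal covers. For $t<T'$, the projection of $\tilde S$ to the $x$-plane shrinks tangent vectors by at most a bounded factor. Since $\tilde S$ is complete, this projection is a covering, and hence a diffeomorphism. So the lift parametrizes an entire graph $y=v(x,t)$. It is equivariant under a homomorphism $\pi_1(S)\to\Gamma$, which is independent of $t$ because $\Gamma$ is discrete. By Lemma \ref{flat}, $\pi_1(S)$ acts on the $x$-plane as a lattice $\Lambda$ of translations, and
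$$v(x,t)=Bx+w(x,t),$$
where $B$ is a fixed linear map and $w$ is defined on the torus $\R^2/\Lambda$.

The mean curvature vector of the graph is the normal part of $(0,g^{ij}v_{ij})$, and its normal velocity is the normal part of $(0,\partial_tv)$. Thus (\ref{normal}) becomes
\begin{equation}\label{graph}
\partial_tv=a^{ij}(Dv)\,v_{ij},\qquad a^{ij}=\lambda^2g^{ij}.
\end{equation}
All we use about the $a^{ij}$ is that they are fixed smooth functions near $0$, with $(a^{ij}(0))$ the identity matrix.

\begin{lemma}\label{c2}
If $\delta$ is small enough, then $T'=T$, and on $[0,T)$ we have $|Dv|\le\delta$ and $|D^2v|^2\le2\sup|D^2v(\cdot,0)|^2$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t-a^{ij}\partial_i\partial_j$. In this proof $C$ denotes an absolute constant. Differentiating (\ref{graph}), we have on $[0,T')$
$$|\mathcal LDv|\le C|D^2v|^2,\qquad|\mathcal LD^2v|\le C\left(|D^2v|\,|D^3v|+|D^2v|^3\right).$$
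For small $\delta$, the periodic functions $p=|Dv|^2$ and $q=|D^2v|^2$ therefore satisfy
$$\mathcal Lp\le-(2-C\delta)q\le-q,\qquad\mathcal Lq\le-|D^3v|^2+Cq^2.$$
By the maximum principle $p\le\delta^2$, and hence $T'=T$. Moreover,
$$\mathcal L\big((\delta+p)q\big)\le-q^2-\delta|D^3v|^2+C\delta q^2+C\delta q\,|D^3v|\le-(1-C\delta)q^2\le0.$$
A second application of the maximum principle gives the bound on $q$.
\end{proof}

Thus $|A|$ is bounded, and $T=\infty$ by Lemma \ref{limit}(ii). Since $M$ is flat, Lemma \ref{deriv} bounds every $\nabla^kA$ uniformly in time. As a normal-valued tensor, $\nabla^kA$ is the normal part of $(0,D^{k+2}v)$ plus terms involving only $Dv,\dots,D^{k+1}v$. By induction, $Dw$ is bounded in every $C^k$.

On the torus $\R^2/\Lambda$, with its flat Laplacian $\Delta_0$, we have $\int|\Delta_0w|^2=\int|D^2w|^2$ and $\int Dw=0$. So, for small $\delta$, equation (\ref{graph}) and the Poincar\'e inequality give
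$$\frac d{dt}\int|Dw|^2=-2\int\Delta_0w\cdot a^{ij}w_{ij}\le-\int|D^2w|^2\le-c\int|Dw|^2,$$
where $c=c(\Lambda)>0$. By the interpolation inequality $\|Dw\|_{H^k}^2\le C_k\|Dw\|_{L^2}\|Dw\|_{H^{2k}}$ and the Sobolev embedding, $Dw$ decays exponentially in every $C^k$. The same then holds for every $\nabla^kA$.

By Lemma \ref{limit}(i), the maps $f_t$ converge smoothly to some $f_\infty\in\mathcal N$, and $f_\infty$ has $A=0$. Its angle $\alpha$ is constant by (\ref{du}), so it is a complex curve for the parallel complex structure $J_\alpha$. This proves Theorem \ref{thm2}. Q.E.D.

\end{document}
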